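# Continuous Weyl semimetal/insulator transition from an exact holographic superpotential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a fully backreacted holographic Weyl semimetal can become a normal insulator through a continuous quantum phase transition. We keep the scalar potential of the Liu–Zhao model, whose transition is of first order, and find gauge field couplings for which the Hamilton–Jacobi equation has a closed-form solution. This gives the phase diagram for all values of the sources, the exact free energy, and exact critical exponents for the gap and the anomalous Hall conductivity. A positive energy argument shows that these solutions are the unique homogeneous ground states. We also derive a formula for the Hall conductivity of gapped phases. It shows that the phase previously identified as a holographic Chern insulator has a zero frequency pole and is an ideal conductor.

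## 1 Introduction

In a weakly coupled Weyl semimetal, a mass $M$ competes with a time reversal breaking parameter $b$. As $M/b$ grows the Weyl nodes merge, the anomalous Hall conductivity falls continuously to zero, and a gap opens [1]. It is natural to ask whether this transition can survive in a system without quasiparticles.

The holographic Weyl semimetal of [2, 3] has a topological transition, but its trivial phase is gapless. The same holds for the generalisations in [4, 5]. Ji, Li, Pan and Sun [6] recently found that this transition between two semimetals is continuous when the exponents at the Lifshitz critical point are real, and of first order when they are complex.

A gapped phase was obtained by Liu and Zhao [7]. Their transition is of first order, and their gapped phase has a nonzero Hall conductivity. They asked whether other dilatonic couplings change the order, and whether a normal insulator can be reached. The D3/D7 probe model [8] does reach a normal insulator, again through a first order transition. The nodes of probe fermions can be merged continuously [9], but there the bulk profiles are prescribed. We know of no dynamical holographic model in which a Weyl semimetal becomes an insulator continuously.

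In this paper we construct one, within the class of actions of [7] and with the same scalar potential. The ground state energy density is

$$\epsilon_0=\frac{M^3\sqrt{M^2+b^2}}{96}-\frac{5M^4}{288}.\tag{1.1}$$

There is a single transition, at a value $\bar M_c$ of $\bar M=M/b$. Near it the Hall conductivity and the gap vanish as

$$\sigma_{\rm AH}\propto(\bar M_c-\bar M)^{\beta\nu},\qquad \Delta\propto(\bar M-\bar M_c)^{\nu},\tag{1.2}$$

with

$$\beta=(8-\sqrt{61})^2\approx0.036,\qquad \nu=\frac{8+\sqrt{61}}{6\left(\sqrt{(73-4\sqrt{61})/3}-2\right)}\approx1.52 .\tag{1.3}$$

The backgrounds in [3–7] were found numerically, whereas everything here is derived analytically.

The solvable model has one special feature. Its Stueckelberg mass function starts at order $\phi^4$, while that of [7] starts at order $\phi^2$. We therefore also show that, when a small $\phi^2$ term is added, the insulator remains the ground state until its gap closes, with the same exponent $\nu$.

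We use the superpotential method [10], in a Hamilton–Jacobi form that has been applied to massive vectors in [11]. The energy bound adapts Geroch's monotonicity argument and the superpotential bounds of [12]. The link between a zero mode and a pole in the current correlator is known from [13, 14].

Section 2 presents the model, its solutions and the energy bound. Section 3 treats the conductivities and the phase diagram. Section 4 concludes. Appendices A, B and C contain the check of the superpotential, an estimate used for the gap, and the analysis of the $\phi^2$ term.

## 2 Holographic setup

With $2\kappa^2=1$, the action of [7] is

$$\begin{aligned}S=\int d^5x\sqrt{-g}\Big[&R+12-\frac Y4\mathcal F^2-\frac Z4F^2+\frac\alpha3\epsilon^{abcde}A_a\big(F_{bc}F_{de}+3\mathcal F_{bc}\mathcal F_{de}\big)\\&-\frac12(\partial\phi)^2-\frac W2(A_a-\partial_a\theta)^2-V\Big],\end{aligned}\tag{2.1}$$

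where $\mathcal F$ and $F$ are the vector and axial field strengths. In terms of $s=\sinh^2(\phi/\sqrt{24})$ we choose

$$V=-36s(1+s),\qquad Z=\frac1{1+9s},\qquad W=\frac9{16}s^2(1+s),\qquad Y=1.\tag{2.2}$$

The potential equals $\frac92[1-\cosh(\sqrt{2/3}\,\phi)]$, as in [7], so $\phi$ is dual to an operator of dimension three. Mass functions $W$ that start beyond quadratic order are familiar from Stueckelberg superconductors [15].

At zero temperature we set $\theta=0$ and take

$$ds^2=d\rho^2+e^{2a}(-dt^2+dx^2+dy^2)+e^{2c}dz^2,\qquad A_z=A(\rho),\qquad\phi=\phi(\rho).\tag{2.3}$$

At the boundary $\rho\to\infty$ we require $a-\rho\to0$, $c-\rho\to0$, $e^\rho\phi\to M>0$ and $A\to b>0$. Primes denote $d/d\rho$. Define

$$\psi=e^{-c}A,\qquad B=e^{-c}A',\qquad U=V-12+\tfrac12W\psi^2 .$$

The equations of motion follow from the Lagrangian

$$L=e^{3a+c}\left[6a'(a'+c')-\tfrac12\phi'^2-\tfrac12ZB^2-U\right],$$

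together with the vanishing of its Hamiltonian. For a principal function $e^{3a+c}P(\phi,\psi)$, the Hamilton–Jacobi equation is

$$U=\frac12P_\phi^2+\frac{P_\psi^2}{2Z}-\frac16(P-\psi P_\psi)(2P+\psi P_\psi).\tag{2.4}$$

If $P$ solves (2.4), the full field equations are solved by the flows

$$\phi'=-P_\phi,\qquad B=-\frac{P_\psi}Z,\qquad a'=\frac{P-\psi P_\psi}6,\qquad c'=\frac{P+2\psi P_\psi}6 .\tag{2.5}$$

For the couplings (2.2), equation (2.4) has the exact solution

$$\boxed{P=6(1+s)^2-6\sqrt{s^4+\frac{s^3\psi^2}{24}}}\tag{2.6}$$

as we verify in appendix A. At $\psi=0$ it reduces to the GPPZ superpotential $6\cosh(\phi/\sqrt6)$ [16].

### 2.1 Zero temperature solutions

Introduce

$$\sinh\eta=\frac{\sqrt{24s}}{\psi},\qquad C=\coth\eta,\qquad k=\frac{3C+C^{-1}}4,\qquad N=1+s-ks .$$

The function $k(\eta)$ decreases from $\infty$ to $1$, so $N\le1$. The flow equations become

$$s'=-2s(1+s)N,\qquad \eta'=\tfrac34s(1-3s),\tag{2.7}$$

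$$a'=(1+s)^2-\frac{s^2}C,\qquad c'=(1+s)^2-s^2\Big(3C-\frac2C\Big),\qquad\frac{A'}A=\frac{s(1+9s)}{4C}.\tag{2.8}$$

Let a dot denote $d/d\ell$, where $d\ell=-s\,d\rho$, so that $\ell$ increases towards the IR. Then (2.7) is the planar system

$$\dot s=2(1+s)N,\qquad\dot\eta=\tfrac34(3s-1).\tag{2.9}$$

It is regular on the line $s=0$. Near this line $s\propto e^{-2\rho}$ and the geometry is asymptotically AdS$_5$, with $\sinh\eta\to M/b$. Each $\bar M$ therefore determines exactly one flow, which starts at $(s,\eta)=(0,\operatorname{arcsinh}\bar M)$.

*The critical point.* The only fixed point has $s=1/3$ and $k=4$, that is, $\tanh\eta_*=8-\sqrt{61}$. There

$$a'_*=\frac{8+\sqrt{61}}9,\qquad c'_*=\frac{A'}{A}=\beta a'_*,\qquad\beta=\tanh^2\eta_* .$$

This is a Lifshitz geometry. The eigenvalues $\Lambda$ of the linearisation of (2.9) obey

$$\Lambda^2+8\Lambda+2k_\eta=0,\qquad k_\eta(\eta_*)=-\tfrac23\big(61-4\sqrt{61}\big).$$

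The fixed point is thus a saddle. Its relevant mode grows as $e^{-\lambda\rho}$, with

$$\lambda=\frac{\Lambda_+}3=\frac23\Big(\sqrt{(73-4\sqrt{61})/3}-2\Big).\tag{2.10}$$

To find the global structure, consider the regions

$$R_0=\{s<\tfrac13,\,N>0\},\qquad R_I=\{s>\tfrac13,\,N>0\},\qquad R_W=\{s<\tfrac13,\,N<0\}.$$

On the curve $N=0$, the derivative $\dot N=-sk_\eta\dot\eta$ has the sign of $3s-1$. On the line $s=1/3$, $\dot s$ has the sign of $N$. Hence no flow can leave $R_I$ or $R_W$.

Every flow starts in $R_0$. There $s$ increases, while $\eta$ decreases and is bounded below by the condition $k<1+1/s$. So the flow enters $R_I$, enters $R_W$, or converges to the saddle.

The stable eigenvector has $\delta\eta/\delta s=9/(4\Lambda_-)<0$, so exactly one branch of the stable manifold lies in $R_0$. Followed backwards, this branch has increasing $N$. It therefore reaches $s=0$ at a finite value $\eta_c$, and we set $\bar M_c=\sinh\eta_c$. Since trajectories cannot cross, those with $\bar M>\bar M_c$ enter $R_I$, and those with $\bar M<\bar M_c$ enter $R_W$.

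On the critical flow $1-3s<N<1$. Integrating

$$\frac{d\eta}{ds}=\frac{3(3s-1)}{8(1+s)N}\tag{2.11}$$

gives $\frac38(4\ln\frac43-1)<\eta_c-\eta_*<\frac38\ln\frac43$. Hence $0.25<\bar M_c<0.31$.

*The insulating phase.* In $R_I$ both $s$ and $\eta$ increase. A finite limit of $s$ is impossible, since it would give $\eta\to\infty$ and then $\dot s\to2(1+s)>0$. These flows cross $s=1/3$ with $\eta>\eta_*$, so (2.11) and $N\le1$ give

$$\eta\ge\frac98\Big(s-\frac13\Big)-\frac32\ln\frac{3(1+s)}4\qquad(s\ge\tfrac13),\tag{2.12}$$

uniformly in $\bar M$.

Thus $C-1$ and $\psi$ decay exponentially in $s$. Up to such terms, $s'=-2s(1+s)$ and $a'=c'=1+2s$. The geometry ends at a finite $\rho_0$, where

$$s\simeq\frac1{2(\rho-\rho_0)},\qquad e^a\simeq2\Delta(\rho-\rho_0),\qquad e^c\propto\rho-\rho_0,\qquad A\to0 .\tag{2.13}$$

Here

$$\Delta=\lim_{\rho\to\rho_0}(1+s)e^a>0 .\tag{2.14}$$

This is the GPPZ singularity that also occurs in [7]. The potential is bounded above, as Gubser's criterion requires [17].

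*The Weyl semimetal phase.* In $R_W$ both variables decrease, and $\eta\to0$ at finite $\ell$. We have

$$\frac{ds}{d\eta}=\frac{8(1+s)(ks-1-s)}{3(1-3s)},\qquad k=\frac3{4\eta}+O(\eta).$$

If $s$ had a positive limit, the right side would not be integrable at $\eta=0$. So $s\to0$. The ratio $m=s/\eta$ then obeys

$$\eta\,\frac{dm}{d\eta}=m-\frac83+o(1)\,(1+m),$$

which forces $m\to8/3$.

Therefore $\eta'\simeq2\eta$, and $s$ and $\eta$ decay exponentially as $\rho\to-\infty$. By (2.8), the quantities $a'-1$, $c'-1$ and $A'/A$ are integrable. The IR geometry is AdS$_5$, with $\phi\to0$ and $A\to A_{\rm IR}\in(0,b)$.

### 2.2 Free energy and uniqueness of the ground state

A continuous family of solutions does not exclude a first order transition, because another branch could have lower energy. We now rule this out.

Consider any static solution of the form (2.3), allowing $g_{tt}$ to be an independent function so that black branes are included. Put

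$$H=2(2a'+c'),\qquad\xi=\tfrac13(2a+c),\qquad\tau=c'-a' .$$

The counterterms of [7] give the energy density

$$\epsilon=\lim_{\rho\to\infty}e^{4\rho}\big(6+\tfrac12\phi^2-H\big),$$

which is the free energy at zero temperature. On the flows $H=P$, and

$$P=6+\frac{\phi^2}2+\frac{5\phi^4}{288}-\frac{\phi^3\sqrt{\phi^2+\psi^2}}{96}+O(e^{-6\rho}).$$

This gives (1.1). For any other solution with the same sources,

$$\epsilon-\epsilon_0=\lim_{\rho\to\infty}e^{4\rho}(P-H).\tag{2.15}$$

An IR condition is needed to exclude singularities of negative mass. We call a solution *admissible* if, going inwards, $e^{2\xi}H$ either reaches zero or has lower limit zero. Horizons satisfy this condition. So do the AdS, Lifshitz and GPPZ ends found above.

**Every admissible solution has $\epsilon\ge\epsilon_0$, and equality holds only for the flow of section 2.1.**

To prove this, define

$$u=(\phi',\,B,\,\tau),\qquad n=\big(P_\phi,\,P_\psi/Z,\,-\tfrac12\psi P_\psi\big),$$

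with the norm $|u|^2=\phi'^2+ZB^2+\frac43\tau^2$. The $tt$ Einstein equation, equation (2.4) and the chain rule read

$$H'=-\frac{H^2}3-\frac{|u|^2}2-U,\qquad U=\frac{|n|^2}2-\frac{P^2}3+\frac{\psi PP_\psi}6,\qquad P'=\langle n,u\rangle-\frac{\psi P_\psi H}6 .$$

Using $\xi'=H/6$, these combine into two identities:

$$\big[e^{4\xi}(P^2-H^2)\big]'=e^{4\xi}\big[H(|u|^2+|n|^2)+2P\langle n,u\rangle\big],\tag{2.16}$$

$$(P-H)'+\Big[\frac{P+H}3-\frac{\psi P_\psi}6\Big](P-H)=\frac12|u+n|^2.\tag{2.17}$$

Work in the outermost region where $H>0$, and suppose that $H>|P|$ at some point. The right side of (2.16) is nonnegative wherever $H>|P|$. So $e^{4\xi}(H^2-P^2)$ is positive at that point and cannot decrease inwards. Then $e^{2\xi}H$ stays above a positive constant all the way to the IR, which contradicts admissibility.

Hence $H\le|P|$. Since $P\to6$ at the boundary and cannot cross zero in this region, we have

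$$H\le P.\tag{2.18}$$

By (2.15), $\epsilon\ge\epsilon_0$.

The square bracket in (2.17) is $4+O(e^{-2\rho})$. Multiplied by its integrating factor, $P-H$ is therefore nonnegative, nondecreasing, and tends to $\epsilon-\epsilon_0$. If this limit vanishes, then $H=P$ and $u=-n$, which are the flow equations (2.5). The $\rho\rho$ Einstein equation then fixes $g_{tt}=-e^{2a}$. This completes the proof.

The bound (2.18) is pointwise, so it also holds for singular solutions that are limits of black branes.

## 3 Transport properties of the dual theory

In this preliminary discussion we allow any couplings in (2.1). The longitudinal mode $v_z$ and the transverse modes $v_\pm=v_x\pm iv_y$ of the vector field obey [7]

$$(pv')'+\big(\omega^2pe^{-2a}+8j\alpha\omega A'\big)v=0.\tag{3.1}$$

For $v_z$ we have $j=0$ and $p=p_L=Ye^{3a-c}$. For $v_\pm$ we have $j=\pm1$ and $p=p_T=Ye^{a+c}$. Let $G$ be the boundary value of $-pv'/v$, with the divergence proportional to $\omega^2$ subtracted. Then

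$$\sigma_{zz}=\frac{G_z}{i\omega},\qquad\sigma_T=\frac{G_++G_-}{2i\omega},\qquad\sigma_{\rm AH}=8\alpha b-\frac{G_+-G_-}{2\omega}.$$

Suppose that for $|\omega|<\omega_0$ there is a $\vartheta<1$ such that all compactly supported $v$ satisfy

$$\int\big(|\omega|^2pe^{-2a}+8|j\alpha\omega A'|\big)v^2\,d\rho\le\vartheta\int pv'^2\,d\rho .\tag{3.2}$$

Then (3.1) can be solved by a convergent Neumann series in the energy norm $\int pv'^2$. The solution is analytic in $\omega$ and real for real $\omega$. It has finite energy in the IR, so it is the solution selected by $\omega\to\omega+i0$. The diagonal conductivity therefore has no real part for $0<|\omega|<\omega_0$.

The behaviour at $\omega=0$ depends on $I=\int d\rho/p$, taken over the whole geometry. The static solution is

$$v_0=1\quad(I=\infty),\qquad v_0=\frac1I\int_{\rm IR}^\rho\frac{d\rho}p\quad(I<\infty).$$

In each case this is the static solution that can be cut off in the IR at arbitrarily small cost in energy. We may therefore multiply (3.1) by $v_0$ and integrate by parts with no IR boundary term. Since $v=v_0+O(\omega)$, we obtain

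$$G=-\frac1I+8j\alpha\omega\int A'v_0^2\,d\rho+O(\omega^2).\tag{3.3}$$

We will establish (3.2) with Hardy's inequality, in the following form. If $(\ln[(1+s)p])'\ge2\mu(1+s)$ for some $\mu>0$, then expanding $\int p\,[v'+\mu(1+s)v]^2\ge0$ gives

$$\int pv'^2\,d\rho\ge\mu^2\int p\,(1+s)^2v^2\,d\rho .\tag{3.4}$$

### 3.1 Longitudinal conductivities

Consider the insulating flows of the model (2.2). Equations (2.7) and (2.8) give

$$\begin{aligned}\big(\ln[(1+s)e^a]\big)'&=1+\tfrac12s^2(3C-C^{-1}-2),\\ \big(\ln[(1+s)p_L]\big)'&=(1+s)\big(2+\tfrac92\Gamma\big),\\ \big(\ln[(1+s)p_T]\big)'&=(1+s)\big(2-\tfrac32\Gamma\big),\end{aligned}\qquad\Gamma=\frac{s^2(C-C^{-1})}{1+s}\ge0.\tag{3.5}$$

The first line is positive, so $(1+s)\ge\Delta e^{-a}$ everywhere. The second line gives (3.4) with $\mu=1$. Together they imply (3.2) with $\omega_0=\Delta$. Since $p_L\propto(\rho-\rho_0)^2$ in the IR, $I=\infty$ and there is no pole at $\omega=0$.

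Near the singularity $v\sim(\rho-\rho_0)^\gamma$, with

$$\gamma=\tfrac12\big(-1+\sqrt{1-\omega^2/\Delta^2}\big).$$

For $\omega>\Delta$ the infalling solution carries a nonzero flux, so $\operatorname{Re}\sigma_{zz}>0$. **The longitudinal gap is exactly $\Delta$.** At $b=0$ the flow integrates to $\Delta=M/\sqrt{24}$.

### 3.2 Transverse conductivities

The transverse continuum also starts at $\Delta$, but we must exclude discrete modes at arbitrarily low frequency. Appendix B shows that $\Gamma<1$ on every insulating flow. So (3.4) holds for $p_T$ with $\mu=1/4$.

By (2.8) and (2.12),

$$B=\sqrt{\frac32}\;\frac{s^{3/2}(1+9s)}{\cosh\eta}\le K(1+s),$$

with $K$ independent of $\bar M$. It follows that $A'=p_Te^{-a}B\le Kp_T(1+s)^2/\Delta$. Hence (3.2) holds with $\omega_0=\kappa_0\Delta$, where $\kappa_0>0$ solves

$$16\kappa_0^2+128|\alpha|K\kappa_0=1 .$$

The transverse gap thus lies between $\kappa_0\Delta$ and $\Delta$, uniformly in $\bar M$.

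For any model that satisfies (3.2), equation (3.3) now leaves two possibilities as $\omega\to0$:

$$\begin{aligned}I=\infty:&\qquad\sigma_T=O(\omega),&&\sigma_{\rm AH}=8\alpha A_{\rm IR},\\ I<\infty:&\qquad\sigma_T=\frac{i}{I\omega}+O(\omega),&&\sigma_{\rm AH}=8\alpha\int A\,(v_0^2)'\,d\rho .\end{aligned}\tag{3.6}$$

**If the axial field vanishes in the IR, a gapped phase can have a Hall conductivity only when it also has a zero frequency pole.** Our gapped phase has $I=\infty$ and $A_{\rm IR}=0$. All its DC conductivities vanish, so it is a normal insulator.

The gapped phase of [7] is of the other kind. There $Y=\cosh(\sqrt{2/3}\,\phi)$. Near the singularity $p_T$ tends to a constant, $e^{-2a}\propto(\rho-\rho_0)^{-2}$, and $A$ vanishes as a positive power. Hardy's inequality at the two ends gives (3.2) for small $\omega$, and $I$ is finite. The IR boundary condition used in [7] reduces at $\omega=0$ to $v\propto\rho-\rho_0$, which is $v_0$.

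The second line of (3.6) is therefore a formula for the Hall conductivity that was computed numerically in [7]. It also shows that $\operatorname{Re}\sigma_T$ contains a term $(\pi/I)\,\delta(\omega)$.

For example, at $b=0$ that background has $e^{2a}=e^{2c}=r(1+r)$ and $M^2=3/2$, and

$$I=\int_0^\infty\frac{2\,dr}{(2r^2+2r+1)\sqrt{r(1+r)}}=2\sqrt2\,\ln(1+\sqrt2).$$

The hard gap found in [7] is correct at nonzero frequency. The phase, however, conducts without dissipation and is not a Chern insulator.

### 3.3 Phase diagram

For $\bar M<\bar M_c$ the IR geometry is AdS$_5$ with constant $A$. The matching calculation of [3, 4, 7] uses only this fact. It gives gapless diagonal conductivities and $\sigma_{\rm AH}=8\alpha A_{\rm IR}\neq0$.

It remains to find how $A_{\rm IR}$ and $\Delta$ vanish. Set $b=1$. By (2.8) and (3.5), $\ln A$ and $\ln[(1+s)e^a]$ are integrals along the flow of smooth functions of $(s,\eta)$. At the saddle these functions equal $\beta a'_*$ and $a'_*$ respectively.

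The line $s=0$ is transverse to the flow (2.9). A nearby trajectory therefore arrives at a distance from the stable manifold that is asymptotically proportional to $|\bar M-\bar M_c|$. A smooth planar saddle can be linearised by a $C^1$ change of coordinates [18]. The trajectory thus spends a radial distance

$$T=\frac1\lambda\ln\frac1{|\bar M-\bar M_c|}+\text{const}+o(1)$$

near the saddle, and the integrals over this stretch equal $\beta a'_*T$ and $a'_*T$, up to terms with finite limits.

The remaining parts of the integrals converge to integrals along the critical flow and the two outgoing separatrices. Their IR tails converge uniformly. In $R_W$,

$$\frac{d\ln A}{d\eta}=\frac{(1+9s)\tanh\eta}{3(1-3s)}$$

is bounded away from the saddle. In $R_I$, $d\ln[(1+s)e^a]/ds=O(s^{-2})$ by (2.12).

We conclude that, for constants $K_\pm>0$,

$$\frac{\sigma_{\rm AH}}{8\alpha b}\simeq K_-(\bar M_c-\bar M)^{\beta\nu},\qquad\frac\Delta b\simeq K_+(\bar M-\bar M_c)^\nu,\qquad\nu=\frac{a'_*}\lambda .\tag{3.7}$$

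This proves (1.2) and (1.3). By section 2.2, these flows are the ground states for every $\bar M$. **The model has a single, continuous transition from a Weyl semimetal to a normal insulator.**

The continuous closing of the gap does not depend on $W$ starting at quartic order. Take

$$W_q=W+q^2w(\phi),\tag{3.8}$$

where $w\ge0$ is smooth and even, equals $\phi^2$ near $\phi=0$, and vanishes for $s\ge1/5$. Near the boundary, $\phi e^{i\theta}$ is then an ordinary complex scalar of axial charge $q$, as in [3, 7].

Appendix C proves the following for sufficiently small $q$. There is a value $\bar M_c(q)$ at which the unique ground state ends in the same Lifshitz geometry. For every $\bar M>\bar M_c(q)$ the unique ground state is a normal insulator. Its gap closes as $(\bar M-\bar M_c(q))^\nu$, with the same $\nu$.

## 4 Conclusion and discussion

We have answered the two questions of [7] on the order of the transition and on the normal insulator. With the same scalar potential and different gauge couplings, a backreacted holographic Weyl semimetal turns continuously into a normal insulator. The critical exponents are real, in line with the pattern found in [6] for transitions between semimetals. The energy (1.1) is analytic through the transition, so the critical point is visible only in the spectrum and the transport. We expect this analyticity to be special to the solvable couplings.

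Some questions remain open. The energy bound compares homogeneous solutions with the symmetries of the sources, and does not address spatially modulated states. The phases are identified by their transport, and we have not computed fermionic invariants. For $q\neq0$ we have treated the insulator and the critical point, but have not constructed the semimetal branch. Finally, (3.6) shows that a true Chern insulator in this class needs a gapped geometry in which $A$ stays nonzero in the IR. It would be interesting to find one.

## A Verification of the superpotential

We have $P=6(1+s)^2-6s^2C$, $\psi^2=24s(C^2-1)$ and $s_\phi^2=s(1+s)/6$. Differentiating gives

$$P_s=12N,\qquad\psi P_\psi=-6s^2(C-C^{-1}),\qquad P_\psi^2=\tfrac32s^3(1-C^{-2}).$$

Substituting these in (2.5) gives (2.7) and (2.8). The three terms on the right of (2.4) are

$$\tfrac12P_\phi^2=12s(1+s)^3-24s^2(1+s)^2k+\tfrac34s^3(1+s)(9C^2+6+C^{-2}),$$

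$$\frac{P_\psi^2}{2Z}=\tfrac34s^3(1+9s)(1-C^{-2}),$$

$$-\tfrac16(P-\psi P_\psi)(2P+\psi P_\psi)=-12(1+s)^4+24s^2(1+s)^2k-6s^4(3-C^{-2}).$$

The terms linear in $k$ cancel, and so do those in $C^{-2}$. The remainder is

$$-12-36s(1+s)+\tfrac{27}4s^3(1+s)(C^2-1)=V-12+\tfrac12W\psi^2,$$

as required.

## B A bound on the insulating flows

We show that $\Gamma<1$, using that $N>0$ along the whole of an insulating flow.

Suppose first that $s\le3/4$ and $\Gamma\ge1$. Then $k>\frac34(C-C^{-1})\ge3(1+s)/(4s^2)$. This gives $ks>1+s$, which contradicts $N>0$.

For $s>3/4$ it suffices to show that $\dot\Gamma<0$ wherever $\Gamma=1$. Since $C-C^{-1}=2/\sinh2\eta$, equation (2.9) gives

$$\frac{\dot\Gamma}\Gamma=\frac{2(2+s)N}s-\frac32(3s-1)\coth2\eta .$$

At $\Gamma=1$ we have $\coth2\eta=\sqrt{4s^4+(1+s)^2}/(2s^2)$. Also $k-1\ge\frac14(C-C^{-1})$, which gives $N\le(3s-1)/(4s)$. Therefore

$$\dot\Gamma\le\frac{3s-1}{4s^2}\Big[2(2+s)-3\sqrt{4s^4+(1+s)^2}\Big].$$

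The bracket is negative when $36s^4+5s^2+2s>7$, and this holds for $s\ge3/4$.

## C A scalar with nonzero axial charge

Here we prove the statement following (3.8).

*Solutions.* Label the flows by the value $x$ of $\psi/\sqrt{24s}$ at $s=1/4$, allowing both signs of $A$. Take $|x|\le x_1$, with $x_1$ slightly above the critical value, so that $N>0$ for $s\le1/4$. Continue each flow from $s=1/4$ towards the UV using the deformed field equations. The critical and insulating flows never return to $s<1/4$ in the IR, so they give complete solutions of the deformed model.

The flows satisfy $c'-a'=-\frac12Z\psi B$. This expresses the vanishing of a Noether charge [6, 7], so it persists after the deformation. With the Hamiltonian constraint it eliminates $a'$ and $c'$. What remains is a smooth autonomous system for $(\phi,\psi,\phi',B)$. The origin is a sink with exponents $-1,-1,-3,-3$, and the nonlinear terms are at least cubic.

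Consequently $e^\rho\phi$ and $e^\rho\psi$ converge as $\rho\to\infty$. They differ from their undeformed values by $O(q^2)$, uniformly in $\rho$ and together with their first derivatives. The map $(e^{-\rho},x)\mapsto(\phi,\psi/\phi)$ therefore remains a diffeomorphism onto its image $\mathcal R$, including at $e^{-\rho}=0$. In particular $b/M$ is a monotonic function of $x$ with nonzero derivative. This defines $\bar M_c(q)$.

*The deformed superpotential.* These solutions are the characteristics of (2.4) with $W\to W_q$. So the value of $H$ on them defines a solution $P_q$ of that equation on $\mathcal R$, with $P_q=P$ at $s=1/4$. Its boundary expansion is

$$P_q=6+\tfrac12\phi^2+\tfrac12q^2\phi^2\psi^2\ln\phi+\phi^4f_q(\psi/\phi)+o(\phi^4),$$

and smooth dependence on $q^2$ gives

$$|P-P_q|\le\text{const}\cdot q^2\phi^4(1+|\ln\phi|).\tag{C.1}$$

*Minimality.* Set $M=1$ and let $\bar M\ge\bar M_c(q)$. Suppose that an admissible solution has the same sources as ours and an energy $\epsilon$ no larger than our value $\epsilon_q$.

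Since $W_q\ge W$, the deformation adds a nonnegative term to the right side of (2.16). So the bound $H\le P$ still holds.

While the competing solution lies in $\mathcal R$, it obeys (2.17) with $P_q$ and $n_q$ in place of $P$ and $n$. Also $e^{4\rho}(P_q-H)\to\epsilon-\epsilon_q\le0$. Let $E\simeq e^{4\rho}$ be the integrating factor. Integrating from the boundary gives

$$\frac12\int_\rho^\infty E\,|u+n_q|^2\,d\rho\;\le\;E\,(H-P_q)\;\le\;E\,(P-P_q).\tag{C.2}$$

As long as the competitor stays close to our solution, (C.1) bounds the right side by $\text{const}\cdot q^2(1+|\rho|)$. The Cauchy–Schwarz inequality on unit intervals then gives $\int e^\rho|u+n_q|\,d\rho=O(q)$.

The pair $(e^\rho\phi,e^\rho\psi)$ thus obeys the flow equations of $P_q$ up to a forcing whose integral is $O(q)$. The Lipschitz constant of those equations is $O((1+|\rho|)e^{-2\rho})$, which is integrable. By Gronwall's inequality the competitor stays within $O(q)$ of our solution. It therefore remains in $\mathcal R$ until it reaches $s=1/4$.

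There $P_q=P$, so the right side of (C.2) vanishes. Hence $u=-n_q$ and $H=P_q$, and the two solutions coincide.

*Transport.* For $s\ge1/4$ the backgrounds are those of section 2.1, up to rescalings that depend smoothly on $x$. For $s\le1/4$ the expressions (3.5) and the field $B$ change by $O(q^2)$. The estimates of section 3 therefore hold with slightly smaller constants. Every channel has a gap between a fixed multiple of $\Delta$ and $\Delta$, and we still have $I=\infty$ and $A_{\rm IR}=0$. The passage near the saddle is unchanged, so $\Delta$ vanishes with the exponent $\nu$.
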